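\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Powers of linear forms in characteristic $p$]{On the Weak Lefschetz Property for Powers of Linear Forms in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I=\langle L_1^{a_1},\dots,L_{r+1}^{a_{r+1}}\rangle\subset R=k[x_1,\dots,x_r]$, where the $L_i$ are general linear forms. In characteristic zero, Migliore, Mir\'o-Roig and Nagel decided the WLP for $R/I$ when $r$ is even and the exponents are equal, and Boij and Lundqvist removed the parity assumption. We decide it for every $r$, all exponents and every characteristic $p$. The WLP can hold only in three explicit families and two sporadic cases, and there it is governed by congruence conditions modulo the powers of $p$. When all exponents equal $d\ge2$, the answer is:
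\begin{itemize}
\item If $r=3$, the WLP holds $\Leftrightarrow$ for each power $q>1$ of $p$, the distance from $d$ to $3q\ZZ$ is at most $\frac{3q+1}4$ or at least $\frac{3q-1}2$.
\item If $r\ge4$, the WLP holds $\Leftrightarrow$ $(r,d)\in\{(4,2),(5,2)\}$ and $p\ne2$, or $(r,d)\in\{(5,3),(7,2)\}$ and $p\ne2,3$.
\end{itemize}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ideals generated by powers of linear forms are a basic testing ground for the Lefschetz properties. A standard graded artinian algebra has the {\em Weak Lefschetz Property (WLP)} if a general linear form induces a map of maximal rank between any two consecutive degrees. In characteristic zero, Stanley \cite{St} and Watanabe \cite{Wa} established it for $r$ independent powers in $r$ variables, and Schenck and Seceleanu \cite{SS} for any number of powers in three variables.

The next case is that of $r+1$ general powers. Migliore, Mir\'o-Roig and Nagel \cite{MMN} settled it for equal exponents and even $r$, treated many mixed exponents for $r=4,5$, and stated a conjecture for odd $r$; see also \cite{HSS}. After progress in \cite{MR,NT,MT}, Boij and Lundqvist \cite{BL} proved the conjecture. Further mixed cases appear in \cite{MN}, and the relevant dimensions of linear systems are computed in \cite{LPS}. This work is set in characteristic zero and rests on the duality with fat points, which breaks down in degrees $\ge p$.

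In characteristic $p$, already $r$ powers present a delicate problem. Building on work of Han and Monsky (see \cite{HM}), equal exponents were treated by Brenner and Kaid \cite{BK} and by Kustin and Vraciu \cite{KV}. Arbitrary exponents were handled only recently, by Kyomuhangi, Marangone, Raicu and Reed \cite{KMRR}; see also LaClair \cite{La}.

Here we solve the problem for $r+1$ powers. Linear generators can be eliminated, and the WLP always holds for $r\le2$. So let $r\ge3$ and $a_1\ge\dots\ge a_{r+1}\ge2$, and put
\[
\lambda_i=a_i-1,\quad S=\sum_i\lambda_i,\quad j=\Big\lfloor\frac{S+1}3\Big\rfloor,\quad \kappa=\sum_{i\ge5}\lambda_i,\quad \varepsilon=S-\lambda_1-2j .
\]

\begin{theorem}\label{main}
Let $k$ be algebraically closed of characteristic $p>0$, and let $I=\langle L_1^{a_1},\dots,L_{r+1}^{a_{r+1}}\rangle\subset R=k[x_1,\dots,x_r]$ with general linear forms $L_i$. Then $R/I$ has the WLP if and only if one of the following holds.
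\begin{itemize}
\item[(A)] $a_1>j$, and $k[x_2,\dots,x_{r+1}]/\langle x_2^{a_2},\dots,x_{r+1}^{a_{r+1}}\rangle$ has the WLP.
\item[(B)] $a_1\le j$, $\kappa\ge3$, $\varepsilon\le1$, and the conditions of Theorem \ref{thmB} hold.
\item[(C)] $a_1\le j$, $S+\kappa\le3j+2$, either $\kappa\le2$ or $\varepsilon\ge2$, and the conditions of Theorem \ref{thm3} (for $r=3$) or Theorem \ref{thmC} (for $r\ge4$) hold.
\item[(D)] $a=(3,3,3,3,3,3)$ or $(4,4,4,4,4,3)$, and $p>j$.
\end{itemize}
In each item the last requirement is automatic for $p\ge j+2$. Omitting it gives the classification in characteristic zero.
\end{theorem}

By {\em family} (A), \dots, (D) we mean the exponents that satisfy the item without its last requirement. All conditions are numerical; for (A) see \cite[Theorem 1.2]{KMRR} or Proposition \ref{propA}.

Section \ref{gen} turns the WLP into a comparison of two degrees and excludes all exponents outside the four families. Sections \ref{three} and \ref{small} treat family (C) by means of syzygy bundles on a line and on a multiple line. Section \ref{large} treats (A) and (B). Section \ref{unif} treats (D), completes the proof, and specializes to equal exponents.

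\section{General approach}\label{gen}

\begin{notation}
The letters $q,Q$ denote powers $p^h$ with $h\ge1$, unless we say otherwise. We write $[x]_+=\max\{x,0\}$, $|v|=\sum v_i$, and $\one_T$ for the indicator vector of $T$. Put $m=r+1$, $n=r-1$, $V_c=k[x]/(x^c)$ and $V(a)=\bigotimes V_{a_i}$. Exponents of auxiliary algebras may equal $1$ and need not be ordered.
\end{notation}

We have $R/I\cong V(a)/eV(a)$ with $e=\sum x_i$, and a general linear form is represented by $f=\sum z_ix_i$. The images $\ell_i$ of the $x_i$ in $P=k[x_1,\dots,x_m]/(e,f)$ are $n+2$ general linear forms in $n$ variables. Set
\[
T_h(a)=\operatorname{Tor}_h^{k[e,f]}(V(a),k)=H_h(\ell_1^{a_1},\dots,\ell_m^{a_m};P),
\]
where $H_h$ is Koszul homology. Let $\rho(a)$ be the top degree of $T_0(a)$ and $\sigma(a)$ the initial degree of $T_1(a)$. We call $a$ {\em $d$-pure} if $\rho(a)\le d<\sigma(a)$. The first lemma is a characteristic-free form of a reduction used in \cite{BL}.

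\begin{lemma}\label{red}
$R/I$ has the WLP if and only if $\rho(a)<\sigma(a)$.
\end{lemma}

\begin{proof}
Multiplication by $f$ on $R/I$ is surjective exactly into the degrees $>\rho$. In degrees $<\sigma$, the module $V(a)$ agrees with its minimal free cover $F$ over $k[e,f]$, so the multiplication is injective into these degrees. Take a nonzero relation $ew'+fw''\in F$ of degree $\sigma$. Only finitely many members of the pencil divide it, so by generality we may assume that $e$ does not. Then $w''$ is a nonzero element of $[R/I]_{\sigma-1}$ killed by $f$.
\end{proof}

\begin{lemma}\label{tools}
\begin{itemize}
\item[(i)] Raising one exponent by $1$ raises each of $\rho,\sigma$ by $0$ or $1$.
\item[(ii)] For every vector $u$ of positive integers,
\[
\sigma(a)\le q\sigma(u)+\sum[a_i-qu_i]_+,\qquad \rho(a)\ge q\rho(u)+n(q-1)-\sum[qu_i-a_i]_+ .
\]
\item[(iii)] Suppose that $b+c-2<p$, or that $c=2$ and $p\nmid b$. If $(b+c-1-2h,a')$ is $(d-h)$-pure for $0\le h<\min\{b,c\}$, then $(b,c,a')$ is $d$-pure. The same holds for each half of purity separately.
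\item[(iv)] In characteristic $p$, $\rho$ is at least and $\sigma$ is at most its value in characteristic zero.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Decompose $P/\langle\ell_h^{a_h}:h\ne i\rangle$ into Jordan blocks for $\ell_i$, occupying degrees $[d,d']$. Then $\rho$ is the maximum of the numbers $\min\{d+a_i-1,d'\}$. Also, $\sigma$ is the minimum of the numbers $\max\{d+a_i,d'+1\}$ and of the initial degree of $H_1$ of the other powers.

(ii) Frobenius is flat on $P$, so $\sigma(qu)=q\sigma(u)$ and $\rho(qu)=q\rho(u)+n(q-1)$. Now use (i).

(iii) The hypothesis gives the Clebsch--Gordan decomposition $V_b\otimes V_c=\bigoplus V_{b+c-1-2h}(-h)$. Make the two corresponding $z_i$ equal and use semicontinuity of Tor. Semicontinuity also gives (iv).
\end{proof}

We refer to (iii) as {\em colliding} two exponents. The inequalities of the next lemma describe the effective cone studied in \cite{CT,BDP}, and the determinants in its proof come from \cite{CT,SX}.

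\begin{lemma}\label{rho}
Let $\lambda_1\ge\dots\ge\lambda_m\ge0$, $d\ge0$ and $M=S-2d$. If $M\ge\lambda_1$ and $d\le(h-1)M+\sum_{i>2h}\lambda_i$ for all $h\ge1$, then $\rho(a)\ge d$.
\end{lemma}

\begin{proof}
By Lemma \ref{tools}(iv) we may work in characteristic zero. We may also assume $M>0$. Write $d=(h-1)M+d'$ with $0\le d'<M$. The Gale--Ryser theorem \cite{Ry} says that a $0/1$ matrix with column sums $\lambda_i$ and row sums $R_l$, of the same total, exists if $\lambda_1+\dots+\lambda_g\le\sum_l\min\{R_l,g\}$ for all $g$. Take $d'$ rows of sum $2h+1$ and $M-d'$ rows of sum $2h-1$. The condition follows from $M\ge\lambda_1$ for $g<2h$, is our hypothesis for $g=2h$, and is trivial for $g>2h$.

To a row with support $T$ of size $2g+1$ attach
\[
\det\big(1,z_i,\dots,z_i^g,\ X_i,z_iX_i,\dots,z_i^{g-1}X_i\big)_{i\in T}.
\]
This nonzero multilinear form of degree $g$ is killed by $\sum\partial_i$ and $\sum z_i\partial_i$. The product over all rows has degree $d$ and lies in the inverse system of $T_0(a)$.
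\end{proof}

\begin{lemma}\label{sigma}
If $S\le3d-2$ and $\lambda_i<d$ for all $i$, then $\sigma(a)\le d$.
\end{lemma}

\begin{proof}
We work in characteristic zero. By Lemma \ref{tools}(i), it is enough to treat $S=3d-2$ and $\lambda_i\le d$, with equality at most once. The $\ell_i$ lie on a rational normal curve, say $\ell_i=\ell(w_i)$ with $\ell(w)=\sum_{h<n}y_hw^h$. Put
\[
g_i=\operatorname{Res}_{w=w_i}\frac{\ell(w)^d\,dw}{\prod_h(w-w_h)^{d-\lambda_h}}\in(\ell_i^{a_i}).
\]
The denominator has degree $(n-1)d+2$, so $\sum g_i=0$. We show by induction that this syzygy is not Koszul. For $d=1$ it is a nonzero linear relation.

For $d>1$, let $T$ index the three largest $\lambda_i$. They are positive, and $(\lambda-\one_T,d-1)$ satisfies the same assumptions. The derivation of $P$ with $\partial\ell(w)=\prod_{h\notin T}(w-w_h)$ sends Koszul syzygies for $\lambda$ to Koszul syzygies for $\lambda-\one_T$. It sends $(g_i)$ to $d$ times the corresponding syzygy for $\lambda-\one_T$.
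\end{proof}

\begin{proposition}\label{fam}
Assume $a_1\le j$. Then $R/I$ has the WLP if and only if $a$ is $j$-pure. In that case $a$ is in family {\rm(B)}, {\rm(C)} or {\rm(D)}.
\end{proposition}

\begin{proof}
Note that $3j-1\le S\le3j+1$ and $\varepsilon\ge j-a_1\ge0$. Lemma \ref{sigma} gives $\sigma\le j+1$. Lemma \ref{rho} gives $\rho\ge j$, unless $\kappa=0$ and $S=3j-1$. In that case $\bigoplus P_{j-a_i}\to P_j$ is a square matrix, so $\rho<j$ forces $\sigma>j$. Lemma \ref{red} now gives the first claim.

Let $a$ lie outside (B) and (C). If $\varepsilon\le1$, then $S\le3j$, so $a$ would lie in one of them. Hence $\varepsilon\ge2$ and $S+\kappa\ge3j+3$. Put $d=j+1$ and $M=S-2d$. Then $\lambda_1\le M$ and $d-4\le M\le d-2$, and the inequalities of Lemma \ref{rho} hold for $h=1,2$. If all of them hold, the WLP fails.

Otherwise $d\ge(h-1)M+\lambda'+1$ for some $h\ge3$, where $\lambda'=\sum_{i>2h}\lambda_i$. From $S\le2hM+\lambda'$ we get $M\ge\lambda'+2$, and from $d\le M+4$ we get $(h-2)M+\lambda'\le3$. So $h=3$, $\lambda'=0$, and $(M,S)$ is $(2,12)$ or $(3,17)$. This is family (D).
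\end{proof}

\section{Powers of linear forms in three variables}\label{three}

We begin with a construction that also serves the next section. Write $P/\langle\ell_i^{a_i}:i\ge5\rangle=W[x,y]$ with $W=\bigotimes_{i\ge5}V_{a_i}$. Then $X=\operatorname{Proj}W[x,y]$ is a multiple line with $\omega_X=\cO_X(\kappa-2)$. For $a\in\NN^4$ let
\[
E_W(a)=\ker\Big((\ell_i^{a_i}):\bigoplus_{i=1}^4\cO_X(-a_i)\to\cO_X\Big).
\]
For $W=k$ we write $E(a)$. This is a bundle of rank $3$ and degree $-|a|$ on $\PP^1$. It is {\em balanced} if the degrees of its summands differ by at most one.

Suppose that $a_i\le d+2-\kappa$ and $a_i+a_h>d$ for all $i\ne h$ in $\{1,\dots,4\}$. Then there are no Koszul syzygies in degree $d$, and $H^1(\cO_X(d+1-a_i))=0$. Hence
\begin{equation}\label{coh}
(a,a_5,\dots,a_m)\text{ is $d$-pure}\iff H^0(E_W(a)(d))=0=H^1(E_W(a)(d+1)).
\end{equation}
The implication from right to left needs no hypothesis. In family (C) the hypotheses hold with $d=j$. Indeed $a_1\le j$, with $a_1\le j-2$ if $\kappa=3$, and $a_1+\dots+a_4=S+4-\kappa$. In particular, for $r=3$ and $a_1\le j$, the WLP is equivalent to $E(a)$ being balanced.

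For $a\in\ZZ^4$ define
\[
s_q(a)=\min_{u\in\ZZ^4}\Big(q\Big\lfloor\frac{|u|}3\Big\rfloor+\sum[a_i-qu_i]_+\Big),\qquad t_q(a)=-s_q(-a).
\]
Raising one $a_i$ by $1$ raises each of these by $0$ or $1$. Write $a=qc+b$ with $0\le b_1\le\dots\le b_4<q$, after renumbering, and $|c|=3\bar c+\theta$ with $\theta\in\{0,1,2\}$. It suffices to consider $u\in c+\{0,1\}^4$, which gives
\begin{equation}\label{table}
\begin{array}{c|c|c}
\theta&s_q(a)-q\bar c&t_q(a)-q\bar c\\\hline
0&\min\{b_1+b_2,\ q\}&\max\{b_4,\ |b|-2q\}\\
1&\min\{b_1+b_2+b_3,\ q\}&\max\{q,\ b_2+b_3+b_4-q\}\\
2&\min\{|b|,\ q+b_1\}&\max\{q,\ b_3+b_4\}
\end{array}
\end{equation}

Put $\mu(a)=(|a|/3-a_i)_i$. A {\em $q$-simplex} is a set $q\nu\pm\{\mu\in\mathbb R^4:\mu\ge0,\ |\mu|\le q\}$ with $\nu\in\ZZ^4$. Let $J=(\theta q+|b|)/3$. By \eqref{table}, $s_q(a)\ge|a|/3\ge t_q(a)$ forces $b_4\le J\le q$ if $\theta=0$, $J=q$ if $\theta=1$, and $q\le J\le q+b_1$ if $\theta=2$. Therefore
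\begin{equation}\label{simplex}
s_q(a)\ge|a|/3\ge t_q(a)\ \Longrightarrow\ |a|/3\in q\ZZ\text{ or }\mu(a)\text{ lies in a $q$-simplex}.
\end{equation}
If both inequalities are strict, then $\mu(a)$ is interior to a $q$-simplex.

The next lemma adapts the Frobenius obstruction of \cite{HM,BK}.

\begin{lemma}\label{obs}
If $q\ge a_i$ for all $i\ge5$, then $H^0(E_W(a)(s_q(a)))\ne0$ and $H^1(E_W(a)(t_q(a)+\kappa-2))\ne0$.
\end{lemma}

\begin{proof}
The map $F=(x^q:y^q):X\to\PP^1$ is flat, and $\ell_i^q$ is the pull-back of a general linear form. So $E_W(qu)=F^*E(u)$ for $u\in\NN^4$. Pull back a nonzero section of $E(u)(\lfloor|u|/3\rfloor)$ and multiply it by $\prod\ell_i^{[a_i-qu_i]_+}$. This proves the first claim. A section of $E(u)^*(-\lceil|u|/3\rceil)$ similarly gives one of $E_W(a)^*(-t_q(a))$, and we apply Serre duality.
\end{proof}

For the converse we compute $p$-adic valuations of determinants, a method used for monomial ideals in \cite{Co}. Let $\ell_i=x+z_iy$ and $m_i=D-a_i\ge0$. The map $\bigoplus P_{D-1-a_i}\to P_{D-1}$ has the columns $\ell_i^{D-1-h}y^h$, $h<m_i$, with entries
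\begin{equation}\label{entries}
\binom{D-1}{g}\binom{D-1}{h}^{-1}\binom ghz_i^{g-h}\qquad(0\le g<D).
\end{equation}
So it is a rescaled confluent Vandermonde matrix. In particular, it has maximal rank if all $\binom{D-1}g$ are units. Set
\[
C=\prod_{g<D}\binom{D-1}g\Big/\prod_i\prod_{h<m_i}\binom{D-1}h,\qquad\Delta=\prod_{i<l}(z_i-z_l)^{m_im_l}.
\]
Let $\chi_q(h)=1$ if $(h\bmod q)\ge(D\bmod q)>0$, and $\chi_q(h)=0$ otherwise. Define $G_q$ on $\ZZ$ by $G_q(0)=0$ and $G_q(h+1)-G_q(h)=\chi_q(h)$. Kummer's theorem gives
\[
v_p\binom{D-1}h=\sum_q\chi_q(h),\qquad v_p(C)=\sum_q\Big(G_q(D)-\sum_iG_q(m_i)\Big).
\]
Let $D_0=D\bmod q>0$. Then $G_q(h+q)=G_q(h)+q-D_0$. Moreover $G_q(h)=0$ for $0\le h\le D_0$, and $G_q(-h)=-h$ for $0\le h\le q-D_0$.

\begin{lemma}\label{square}
Let $a\in\NN^4$ and $|a|=3D$. Suppose that for every $q\nmid D$ the point $\mu(a)$ lies in a $q$-simplex. Then $E(a)$ is balanced.
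\end{lemma}

\begin{proof}
Assume $D>0$. For large $q$ the simplex has the vertex $0$. As $|\mu|=D>0$, either $\mu\ge0$ or three coordinates of $\mu$ are $\le0$. Since $a_i=\sum_{h\ne i}\mu_h\ge0$, we get $\mu\ge0$ in both cases. The matrix \eqref{entries} is then square, with determinant $\pm C\Delta$. The rules for $G_q$ show that each summand of $v_p(C)$ vanishes.
\end{proof}

\begin{theorem}\label{thm3}
For $a\in\NN^4$, the bundle $E(a)$ is balanced if and only if
\[
s_q(a)\ge\lfloor|a|/3\rfloor\quad\text{and}\quad t_q(a)\le\lceil|a|/3\rceil\quad\text{for all }q.
\]
If $r=3$ and $a_1\le j$, this is equivalent to the WLP for $R/I$.
\end{theorem}

\begin{proof}
Necessity is Lemma \ref{obs}. If some $a_i=0$, then $E(a)=\bigoplus_{h\ne i}\cO(-a_h)$, and the conditions for large $q$ suffice. So let all $a_i>0$, and write $|a|=3D+\eta$ with $|\eta|\le1$. For $\eta=0$ use \eqref{simplex} and Lemma \ref{square}.

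Let $\eta=\pm1$, and put $\tilde D=\eta D$ and $\gamma_i=\eta(D-a_i)$, so that $|\gamma|=\tilde D-1$. Apply \eqref{table} to $\eta a$, and now set $J=\tilde D-q\bar c$. Then $\theta q+|b|=3J+1$ and $\gamma_i\equiv J-b_i \pmod q$. The conditions read $s_q(\eta a)\ge\tilde D$ and $t_q(\eta a)\le\tilde D+1$. They leave four types of $q\nmid D$:
\begin{enumerate}
\item $\theta=0$ and $b_4\le J<q$. The residues $J-b_i$ of the $\gamma_i$ have sum $J-1$.
\item $\theta=0$ and $b_3\le J=b_4-1$. Exactly one $\gamma_i$ is $\equiv-1$, and the other residues have sum $J$.
\item $\theta=1$ and $J=q-1$. The residues of the $\gamma_i$ have sum $2q-2$.
\item $\theta=2$ and $q<J\le q+b_1$. The residues $q+b_i-J$ of the $-\gamma_i$ have sum $2q-J+1\le q$, and each is at most $2q-J-1$. So at least two are nonzero.
\end{enumerate}
The point $\mu(a-\eta\one_i)=\eta(\gamma+\one_i)$ lies in a $q$-simplex for every $i$ in type 1, for $\gamma_i\equiv-1$ in types 2 and 3, and for $q\nmid\gamma_i$ in type 4. If one $i$ works for all $q$, then $E(a-\eta\one_i)$ is balanced by Lemma \ref{square}, and hence so is $E(a)$.

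Such an $i$ exists if some $Q$ has type 2 and no larger power has type 3: take $\gamma_i\equiv-1\pmod Q$. It also exists if types 2 and 3 do not occur: take $q\nmid\gamma_i$ for the least $q$ of type 4, if there is one.

In the remaining case some $Q=p^g$ has type 3 and all larger powers have type 1 or 4. Then all $m_i\ge0$, and we must show that \eqref{entries} has maximal rank. Since $\tilde D\equiv-1\pmod Q$, all $q\le Q$ have type 1 or 3. Choose $i$ with $Q\nmid\gamma_i$, and let $K$ be the least integer $\ge\gamma_i$ with $K\equiv-1\pmod Q$. The coefficient of $(w-z_i)^K$ in the expansion of $\prod_h(w-z_h)^{\gamma_h}$ at $z_i$ is
\[
c_K=\sum\prod_{h\ne i}\binom{\gamma_h}{k_h}(z_i-z_h)^{\gamma_h-k_h},
\]
where the sum is over $k_h\ge0$ with $\sum k_h=K-\gamma_i$.

If $\eta=1$, adjoin the column with index $(i,K)$. The determinant is $\pm C\Delta c_K/\binom{D-1}K$, because the Vandermonde matrix annihilates $\prod(w-z_h)^{m_h}$. If $\eta=-1$, delete the column $(i,-1-K)$. The determinant is $\pm C\Delta c_K\binom{D-1}{-1-K}$, because the relation among the Vandermonde columns is given by the partial fractions of $\prod(w-z_h)^{-m_h}$.

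Form $\tilde\chi_q,\tilde G_q$ with $\tilde D$ in place of $D$. For $\eta=-1$ we have $\tilde\chi_q(-1-h)=1-\chi_q(h)$. So in both cases the content of the determinant has valuation
\[
v_p(c_K)+\sum_q\big(H_q-\tilde\chi_q(K)\big),\qquad H_q=\tilde G_q(\tilde D)-\sum_h\tilde G_q(\gamma_h).
\]
The rules for $G_q$ give $H_q=0$ in type 1 and $H_q=1$ in types 3 and 4. We have $\tilde\chi_q(K)=1$ for $q\le Q$. The same holds for $q>Q$ of type 4, since $\tilde\chi_q(\gamma_i)=1$ there. It thus suffices to show that $v_p(c_K)$ is at most the number of $q\le Q$ of type 1.

Put $\iota_l=0$ if $p^l$ has type 1 and $\iota_l=1$ otherwise, so $\iota_0=\iota_g=1$. Regard the base $p$ digits of $\bar\gamma_h=\gamma_h\bmod Q$ as coins owned by $h$. For $l<g$ there are $p-1+p\iota_{l+1}-\iota_l$ coins of value $p^l$. Going down from $l=g-1$, whenever $\iota_l=0$, change one coin $p^l$ not owned by $i$ into $p$ coins $p^{l-1}$. This is possible, as there are $2p-1$ coins $p^l$ at that moment.

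In the end there are $2p-2$ coins of each value. Select $p-1$ of each value, including all those of $i$, and let $k_h$ be the amount selected from $h$. Then $\sum_{h\ne i}k_h=K-\gamma_i$. By Legendre's formula, $v_p\binom{\gamma_h}{k_h}=v_p\binom{\bar\gamma_h}{k_h}$ is at most the number of changes made by $h$. Different terms of $c_K$ are different monomials in the $z_i-z_h$, so the bound follows.
\end{proof}

\section{Four large powers and some small ones}\label{small}

Here $a^\circ=(a_1,\dots,a_4)$ and $1\le\kappa\le3$.

\begin{theorem}\label{thmC}
Let $r\ge4$ and let $a$ be in family {\rm(C)}. Then $R/I$ has the WLP if and only if both of the following hold.
\begin{itemize}
\item[(i)] $s_q(a^\circ)\ge j+1$ and $t_q(a^\circ)\le j+2-\kappa$ for all $q\ge a_5$.
\item[(ii)] If $r=4$ and $a_5\in\{3,4\}$, let $Q$ be the least power $\ge a_5$. By {\rm(i)} we can write $a^\circ=Qc\pm b$ with $3\mid|c|$ and $0<b_i<|b|/3<Q$. Then $b\ne(1,1,1,1)$. If $p=2$, then $|b|\ge10$. If $p=3$ and $a_5=4$, then $b$ is a permutation of $(4,4,5,5)$ or $(5,5,7,7)$.
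\end{itemize}
\end{theorem}

\begin{proof}
Condition (i) is necessary by Lemma \ref{obs} and \eqref{coh}. Assume it from now on. We allow any positive $a^\circ$ with $3j-1\le S\le3j+2-\kappa$, and show that $j$-purity is equivalent to (ii). Condition (i) for large $q$ provides the hypotheses of \eqref{coh}.

\smallskip
{\em Step 1: $\kappa=1$.} Put $D=j+1$. Then $|a^\circ|=3D+\eta$ with $|\eta|\le1$, and (i) says $s_q\ge D\ge t_q$. If $\eta=0$, then $E(a^\circ)=\cO(-D)^3$, so $a^\circ$ is $j$-pure and $(j-1)$-pure. As $V(a)$ is an extension of $V(a^\circ)$ by $V(a^\circ)(-1)$, we are done.

If $\eta=\pm1$, we use the notation of the proof of Theorem \ref{thm3}. Now $t_q(\eta a^\circ)\le\tilde D$, so only types 1 and 4 occur. For $q=p$, at least three $b_i$ are nonzero. Indeed, according to $\theta$, we have $b_4\le J<|b|/3$, or $|b|=2p+1$, or $b_3+b_4\le J<|b|$. At the least $q$ of type 4, at least two $\gamma_i$ are not divisible by $q$. So there is an $i$ such that $p\nmid a_i$ and $E(a^\circ-\eta\one_i)$ is balanced. By (i) and Theorem \ref{thm3}, $E(a^\circ+\eta\one_i)$ is balanced too. Now collide $a_i$ with $a_5$.

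\smallskip
{\em Step 2: removing squares.} Let $\kappa\ge2$. Then $j=\lfloor|a^\circ|/3\rfloor$, and $3\mid|a^\circ|$ exactly when $\kappa=3$. By (i), $\mu(a^\circ)$ is interior to a $q$-simplex for all $q\ge a_5$. This gives the representation in (ii), for each such $q$. If $\kappa=3$, the point is integral, so $q\ge5$ and $3\le b_i\le q-2$.

Suppose $a_m=2$. If $a_5=2$, we see that $p\nmid a_1$. If $(a_5,a_6)=(3,2)$, we see that $p\ge5$ and that $a_i\not\equiv0,\pm1\pmod p$ for $i\le4$. Collide $a_1$ with $a_m$. Both resulting vectors satisfy (i) with $\kappa-1$, in degrees $j$ and $j-1$ respectively, and they satisfy (ii). By induction it remains to treat $r=4$ with $a_5\in\{3,4\}$.

\smallskip
{\em Step 3: periodicity.} Let $J=\lfloor|b|/3\rfloor$. We claim that $a$ is $j$-pure if and only if $(b,a_5)$ is $J$-pure.

The $Q$-simplex containing $\mu(a^\circ)$ has the vertices $Q\mu(c)$ and $Q\mu(c\pm\one_T)$ with $|T|=3$, the sign being that in (ii). No hyperplane $\mu_i\in Q\ZZ$ or $|\mu|\in Q\ZZ$ meets its interior. So for each $q$ it lies in the $qQ$-simplex containing $\mu(a^\circ)$. By Lemma \ref{square}, $E(c)$ and all $E(c\pm\one_T)$ are balanced.

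Take the plus sign. The quotients $E(c)/E(c+\one_i)$ define four functionals on $H^0(E(c)(|c|/3))=k^3$. Any three are independent, because $E(c+\one_T)$ is balanced. So, up to scalars, they are the coordinate functionals on $\{v\in k^4:\sum v_i=0\}$.

Near $\ell_i=0$, projection to the $i$-th summand and two others identifies $E_W(a^\circ)$ with $\ell_i^{a_i}\cO\oplus\cO^2$. Hence $E_W(a^\circ)$ is the kernel of the map $F^*E(c)\to\bigoplus\cO_X/\ell_i^{b_i}$ given by these functionals. Thus $E_W(a^\circ)\cong E_W(b)(-Q|c|/3)$, and $j=J+Q|c|/3$.

For the minus sign, the same argument with $E(c)^*/E(c-\one_i)^*$ gives $E_W(a^\circ)^*\cong E_W(b)(Q|c|/3)$, and $J=Q|c|/3+\kappa-3-j$. The claim follows from \eqref{coh} and Serre duality. Note that $(b,J)$ satisfies (i), that $J<Q$, and that $b_i\le J+2-\kappa$. We order $b$ increasingly.

\smallskip
{\em Step 4: $p\ge a_5$.} Suppose first that $b_1+\kappa\le J+1$, and collide $b_1$ with $a_5$. We must show that $b'=b+(\kappa-2h)\one_1$ is $J'$-pure, where $J'=J-h$. We have $3J'+3\le|b'|\le3J'+6$, and (i) gives $s_q(b')\ge J'+1$ and $t_q(b')\le J'+2$. If $3\nmid|b'|$, Theorem \ref{thm3} applies. Otherwise $h=0$ or $h=\kappa$, and $b'_i\le|b'|/3\le p$ for all $i$, so Lemma \ref{square} applies.

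If $b_1+\kappa>J+1$, then all $b_i$ equal $J+2-\kappa$, and three cases remain. The vector $(1,1,1,1,3)$ has $\sigma=1=J$ and is not pure. The vector $(2,2,2,2,3)$ is pure by Step 1 applied to $a^\circ=(3,2,2,2)$. The vector $(3,3,3,3,4)$ is pure by the preceding paragraph applied to $b=(3,3,3,4)$ and $a_5=3$.

\smallskip
{\em Step 5: $p<a_5$.} Let $p=2$. Then $Q=4$, and $a_5=3$ by Step 2. If $J=1$, then $b=(1,1,1,1)$. If $J=2$, then $\sigma\le2\sigma(1,1,1,1,2)=2$. If $J=3$, then $(b,3)$ is a permutation of $(3,3,3,3,1)$, $(3,3,3,3,2)$ or $(3,3,3,2,2)$. These are $3$-pure by Lemma \ref{square} and Step 1.

Let $p=3$ and $a_5=4$. Then $|b|=3J$ and $3\le b_i<J\le8$. We have $\sigma(1,2,2,2,2)\le2$ and $\rho(1,2,2,2,1)=1$. Lemma \ref{tools}(ii) therefore gives $\rho\ge6$ and $\sigma\le7+\sum[b_i-6]_+$. It also gives $\sigma\le6$ if $b\le(3,6,6,6)$, and $\rho\ge9$ if $b\ge(3,6,6,6)$. This excludes everything except $(4,4,5,5)$ and $(5,5,7,7)$.

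The vectors $(5,5,4,4,4)$ and $(7,7,5,5,4)$ lie in family (B), with $j=6$ and $j=8$. They satisfy the conditions of Theorem \ref{thmB}: the minimum of $w_3$ is $8$ and $10$ respectively, and in the second case the pair $(9,0)$ is exempt. The proof of that theorem uses only Step 1 of the present proof.
\end{proof}

\section{One large power}\label{large}

In this section indices run through $2,\dots,m$, and $\lambda=(\lambda_2,\dots,\lambda_m)$, $e=\sum x_i$, $L=\sum z_ix_i$. For $v\in\NN^r$, let $B(v)$ and $K(v)$ be the cokernel and the kernel of $e$ on $k[x_2,\dots,x_m]/\langle x_i^{v_i+1}\rangle$. Then $B(v)_d$ is dual to $K(v)_{|v|-d}$. Let $\tau$ be the initial degree of $K(\lambda)$. We have $T_0(a)=B(\lambda)/(L^{a_1})$, and
\begin{equation}\label{crit}
\sigma(a)>d\iff\tau\ge d\text{ and }L^{a_1}\text{ is injective on }B(\lambda)_{\le d-a_1}.
\end{equation}
In characteristic zero, $K(v)$ starts in degree $\tau_0(v)=\max\{\max v_i,\lceil|v|/2\rceil\}$. Put
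\[
w_q(v)=q(\tau_0(v)+1)+\sum[\lambda_i+1-q(v_i+1)]_+.
\]
Lemma \ref{tools}, with a large first exponent, gives $\tau+1\le w_q(v)$.

\begin{lemma}\label{inv}
Let $\Phi(y)\ne0$ be a form of degree $d$, invariant under translation by $\one=(1,\dots,1)$, with $\deg_{y_i}\Phi\le v_i$. Put $\Phi^*=y^v\Phi(1/y)$. The polynomial $\Phi^*(y+t\one)$ in $t$ has leading term $(-1)^d\Phi(y)t^{|v|-2d}$. In particular $|v|\ge2d$.
\end{lemma}

\begin{proof}
Subtracting $1/t$ from each argument gives $\Phi\big(\frac1{y_i+t}\big)=\Phi\big(\frac{-y_i}{t(y_i+t)}\big)$.
\end{proof}

For a functional $\varphi$ on $B(\lambda)$, apply this to $\Phi(y)=\varphi\big(x^\alpha(\sum y_ix_i^q)^d\big)$, where $q=1$ is allowed. We obtain
\begin{equation}\label{ann}
x^\alpha L^{qd}=0\text{ in }B(\lambda)\quad\text{if}\quad\sum\lfloor(\lambda_i-\alpha_i)/q\rfloor<2d .
\end{equation}

The next lemma is in the spirit of \cite{HM,KMRR}. We need it for elements, not just for dimensions.

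\begin{lemma}\label{desc}
If $2\tau<|\lambda|$, then $K(\lambda)_\tau$ is spanned by elements $x^\gamma e^{q-1}\psi^q$, where $\psi\in K(v)$, $\deg\psi\ge\tau_0(v)$ and $\gamma_i\ge[\lambda_i+1-q(v_i+1)]_+$.
\end{lemma}

\begin{proof}
We first show that a Jordan block of $e$ of length prime to $p$ is symmetric about the middle degree. The module $V_b\otimes V_c$ has one block starting in each degree $h<\min\{b,c\}$. Let $g$ generate a block of length $l$. The next block, if there is one, has length $\le l$, as $xg$ shows. If $p\nmid l$, applying $x\partial_x$ to $(x+y)^lg=0$ shows that it has length $<l$. So a length prime to $p$ occurs only once, and duality makes its block symmetric. If $p\mid b$, the module is induced from $k[(x+y)^p]$, so all lengths are divisible by $p$. Induction on the number of factors proves the assertion.

Suppose $p\nmid a_i$, and split the product of the other factors into blocks $V_c(-h)$. The kernel on $V_{a_i}\otimes V_c(-h)$ starts in degree $h+\max\{a_i,c\}-1$, where it is spanned by an alternating sum of monomials. If $c=a_i$, this degree is $|\lambda|/2>\tau$, by symmetry. If $c>a_i$, the element lifts to $K(\lambda+\one_i)$. If $c<a_i$, it is $x_i$ times an element of $K(\lambda-\one_i)$.

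By Lemma \ref{tools}(i), the new elements again have the initial degree, and $|\lambda|-2\tau$ has grown. Repeat until all exponents are divisible by $p$. This terminates, since a downward step lowers the degree and upward steps stop at multiples of $p$.

The polynomial ring is free over $k[x_2^p,\dots,x_m^p][e]$. So for the exponents $p(v_i+1)$, the kernel in its initial degree consists of the elements $e^{p-1}\psi^p$ with $\psi\in K(v)$ of initial degree. Always $\deg\psi\ge\max v_i$. If $2\deg\psi<|v|$, apply the lemma to $\psi$, by induction on the degree.
\end{proof}

\begin{proposition}\label{propA}
If $a_1>j$, the following are equivalent: $R/I$ has the WLP; $V(a_2,\dots,a_m)$ has the WLP; $w_q(v)\ge1+|\lambda|/2$ for all $q$ and $v$.
\end{proposition}

\begin{proof}
We have $|\lambda|\le3j+2-a_1<2a_1$, so $L^{a_1}=0$ in $B(\lambda)$ by \eqref{ann}. Hence $\rho=|\lambda|-\tau$ and $\sigma=\min\{\tau+1,a_1\}$. Each of the three statements is now equivalent to $2\tau\ge|\lambda|$, the last by Lemma \ref{desc}.
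\end{proof}

In family (B) we have $r\ge4$, $|\lambda|=2j+\varepsilon$, $\varepsilon\in\{0,1\}$ and $j-\varepsilon\le a_1\le j$. For each $q$ write
\[
\lambda_i=qc_i+b_i,\quad j=qj'+j_0\quad(0\le b_i,j_0<q),\qquad\delta=\delta_q=|c|-2j'.
\]
Thus $|b|=2j_0+\varepsilon-\delta q$ and $\delta\le1$. Call $q$ {\em ordinary} if $\delta=0$ and all $b_i\le j_0$. Every $q>j$ is ordinary. Call the pair $(q,c)$ {\em exempt} if $q\mid j+1$, $\delta=0$, and $c$ has at most three nonzero entries or an entry equal to $j'$. In that case $w_q(c)=j+1$.

\begin{theorem}\label{thmB}
Let $a$ be in family {\rm(B)}. Then $R/I$ has the WLP if and only if all of the following hold.
\begin{itemize}
\item[(i)] $w_q(v)\ge j+1+\varepsilon$ for all pairs $(q,v)$ that are not exempt.
\item[(ii)] $\delta_q\ge0$ for all $q$. At the largest $q$ that is not ordinary, if there is one, either $\delta=1$ and $j_0\ge q-1-\varepsilon$, or $\delta=0$, $\varepsilon=1$, one $b_i$ equals $j_0+1$, and the others add in base $p$ without carries.
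\item[(iii)] If $a_1=j-1$, then each $q\nmid j$ satisfies either $\delta=0$ and $1\le b_i\le j_0$ for all $i$, or $\delta=1$ and $j_0=q-1$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $B=B(\lambda)$.

\smallskip
{\em Step 1: necessity of {\rm(ii)} and {\rm(iii)}.} By \eqref{crit}, $L^j\ne0$ in $B$. If $a_1=j-1$, then $L^{j-1}$ is moreover injective on $B_1$, which has dimension $r-1$. By \eqref{ann}, $\delta\ge0$.

If $\delta=0$, then $L^{qj'}$ is killed by all $x_i^{b_i+1}$, so
\begin{equation}\label{low}
L^{j_0}\ne0\quad\text{in }B(b).
\end{equation}
Eliminating $x_i$ shows that $B(b)$ is a quotient of a monomial complete intersection of socle degree $|b|-b_i$. Hence $b_i\le j_0+\varepsilon$. If $b_i=j_0+1$, then $L^{j_0}$ is a multinomial coefficient times a generator of that socle, so \eqref{low} holds exactly when there are no carries. If $a_1=j-1$ and $j_0>0$, then $L^{j_0-1}$ must be injective from $B_1$ to $B(b)_{j_0}$. This excludes $b_i=0$ and $b_i=j_0+1$.

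If $\delta=1$, then $L^{qj'}$ is killed by $e$ and by all $x_h^{b_h+1}x_i^{b_i+1}$ with $h\ne i$. Modulo these elements, a monomial $x^\alpha$ with $\alpha_i\ge b_i+2$ is a combination of monomials with smaller $\alpha_i$. So the quotient is spanned in degree $|b|+1$ by the $x^bx_i$, and it vanishes in higher degrees. Hence $j_0\le|b|+1$, that is, $j_0\ge q-1-\varepsilon$.

Suppose $a_1=j-1$ and $j_0=q-2=|b|+1$. For any functional $\varphi$, the forms $\Phi_i=\varphi(x^bx_i(\sum y_hx_h^q)^{j'})$ have sum zero, and their degrees in the variables are bounded by $c-\one_i$. Lemma \ref{inv} gives $y^c\Phi_i(1/y)=(-1)^{j'}y_i\Phi_i$, so also $\sum y_i\Phi_i=0$. The $r$ elements $L^{qj'}x^bx_i$ thus satisfy two independent relations. Their span contains $L^{j-1}B_1$, which contradicts injectivity.

\smallskip
{\em Step 2: necessity of {\rm(i)}.} We have $w_q(v)\ge\tau+1\ge j+1$. Suppose $\varepsilon=1$ and $w_q(v)=j+1$. Put $d=|v|-\tau_0(v)$, so that $B(v)_d\ne0$ and $d\le\tau_0(v)$. If $a_1\ge q(d+1)$, then Lemma \ref{tools}(ii) with $u=(d+1,v+\one)$ gives $\rho(a)\ge|\lambda|+1-w_q(v)=j+1$, which is impossible.

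Hence $j\le q(d+1)\le q(\tau_0(v)+1)\le j+1$, and so $|v|=2d$. If $q(d+1)=j$, then $|c|\le|v|+1=2j'-1$, contrary to $\delta\ge0$. So $q(d+1)=j+1$, $v=c$ and $\delta=0$. If the pair is not exempt, Lemma \ref{rho} gives $\rho(u)\ge j'$ for $u=(j',c+\one)$. Lemma \ref{tools}(ii) then gives $\rho(a)\ge j+1$ again.

\smallskip
From now on assume (i)--(iii). By Lemma \ref{desc}, $\tau\ge j$.

\smallskip
{\em Step 3: removing digits.} In this step $q=1$ is allowed, with $\delta_1=\varepsilon$. Let $\deg G<q$ and $p\nmid g$. The $q$-th Hasse derivative in the direction $\partial_i-\partial_h$ commutes with multiplication by $e$, and it sends $L^{qg}G$ to $g(z_i-z_h)^qL^{q(g-1)}G$. Hence
\[
L^{qg}G=0\text{ in }B(\lambda)\ \Longrightarrow\ L^{q(g-1)}G=0\text{ in }B(\lambda-q\one_{\{i,h\}}).
\]
If $pq$ is ordinary, the digits $d_i$ of $\lambda_i$ and $d$ of $j$ at the place $q$ satisfy $d_i\le d$ and $\sum d_i=2d+\delta_q$. A vector with entries $\le d$ and sum $2d$ is the degree sequence of a loopless multigraph with $d$ edges. So if $\delta_q=0$, then $d$ applications remove these digits from $\lambda$ and $j$. For $q=1$ we first discard a unit if $\varepsilon=1$. In particular, for any $\lambda\in\NN^r$ with $|\lambda|-2j\in\{0,1\}$,
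\begin{equation}\label{ord}
L^j\ne0\text{ in }B(\lambda)\text{ if all }q\ge p\text{ are ordinary.}
\end{equation}

Otherwise let $Q$ be the largest power that is not ordinary. Until the end of Step 5, the symbols $b,c,j',j_0$ refer to $Q$ unless another power is named. If $\delta_Q=0$, we are reduced to \eqref{low}, which holds by (ii). So $L^j\ne0$ in this case as well.

Let $\delta_Q=1$. Choose three indices $T$ with $d_i\ge1$ at the place $Q$, including all those with $d_i=d$. Then $d-1$ applications at this place, and the removal of all higher digits, reduce $(\lambda,j)$ to
\[
\tilde\lambda=Q\one_T+b,\qquad\tilde\jmath=Q+j_0 .
\]
For every triple $T'$ of indices with $c_i\ge1$ that contains all $i$ with $c_i=j'$, condition (i) for $v=c-\one_{T'}$ reads
\begin{equation}\label{out}
\sum_{h\notin T'}b_h\le j_0+2-Q .
\end{equation}
This applies in particular to $T'=T$.

\smallskip
{\em Step 4: $L^j\ne0$ when $\delta_Q=1$.} First let $j_0=Q-1$. All binomial coefficients $\binom{2Q-1}g$ are units. If $b$ is supported on $T$, then $B(\tilde\lambda)$ is a quotient of a polynomial ring in two variables. By \eqref{entries}, $L^{\tilde\jmath}\ne0$, and $L^{\tilde\jmath-1}$ is injective on linear forms if $\varepsilon=1$.

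Otherwise $b$ has a single nonzero entry $b_h=1$ outside $T$. If $\varepsilon=1$, set $x_h=0$. If $\varepsilon=0$, some $i\in T$ has $p\nmid a_i$, since otherwise $\delta_p<0$. Specialize $z_h=z_i$ and pass to the direct summand generated by $x_i+x_h$. In both cases we are back in two variables.

Now let $j_0=Q-2$, so $\varepsilon=1$. By \eqref{out}, $b$ is supported on every $T'$. As $r\ge4$, at least four $c_i$ are positive, and at most one equals $j'$. Every other index is omitted by some $T'$. So the nonzero entries of $\tilde\lambda$ are $2Q-3,Q,Q$. Finally, $(x+zy)^{2Q-2}$ is not in $\langle x^{Q+1},y^{Q+1},(x+y)^{2Q-2}\rangle$, as the coefficients of $x^Qy^{Q-2}$ and $x^{Q-2}y^Q$ show.

\smallskip
{\em Step 5: injectivity when $a_1=j-1$.} Let $M=\sum M_ix_i$ satisfy $L^{j-1}M=0$ in $B$.

Suppose $\delta_Q=1$, so that $j_0=Q-1$. Step 3 gives $L^{2Q-2}M=0$ in $B(\tilde\lambda)$. We claim that $M=0$ in $B(\tilde\lambda)$. If $b$ is supported on $T$, this was shown in Step 4. Otherwise we apply Step 1 of Theorem \ref{thmC} to $a^\circ=(2Q-2,(Q+b_i+1)_{i\in T})$, for which $|a^\circ|=6Q-1$. We need $s_q\ge2Q\ge t_q$ for all $q$.

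For $q>Q$ this is immediate from \eqref{table}. For $q\le Q$ it holds by \eqref{table} unless the residues of $a^\circ$ have sum $q-1$. In that event the nonzero residues of $\lambda$ modulo $q$ would be $q-1,q-1,1$. As $r\ge4$, this gives $\delta_q=0$ with a zero residue, contrary to (iii). The claim follows.

So $M_i$ is constant on the union of $T$ and the support of $b$. Keep two indices with the largest digits in $T$, and let the third run through all other indices with $d_i\ge1$. By (iii) at $pQ$, every index has $d_i\ge1$ or $b_i\ge1$. Hence $M$ is a multiple of $e$.

In the remaining case, let $Q'\ge1$ be the largest power of $p$ dividing $j$. By (iii), all $q>Q'$ are ordinary, with all residues of $\lambda$ positive. There is an $i$ with $\lambda\equiv\one_i\pmod{Q'}$. Let $d_h$ and $d$ be the digits of $\lambda-\one_i$ and $j$ at the place $Q'$. Then $\sum d_h=2d$, $d_i<d$, and $1\le d_h\le d$ for $h\ne i$. Choose $g\ne i$ with $d_g$ maximal. As $r\ge4$, we have $d_h<d$ for $h\ne g$.

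It follows that for each $T=\{i,g,l\}$ all $q$ are ordinary for $(\lambda-\one_T,j-1)$. By \eqref{ord}, $L^{j-1}\ne0$ in $B(\lambda-\one_T)$. The constant derivation $\partial$ supported on $T$ that kills $e$ and $L$ gives $L^{j-1}\partial M=0$ there, so $\partial M=0$. Letting $l$ vary, we see that $M$ is a combination of $e$ and $L$. Since $L^j\ne0$, we get $M=0$ in $B$. Thus $\sigma(a)>j$ in all cases.

\smallskip
{\em Step 6: surjectivity.} By duality, $\rho(a)\le j$ means that $L^{a_1}$ is injective on $K(\lambda)_{j-1+\varepsilon}$. This space is zero if $\varepsilon=0$, so let $\varepsilon=1$. By Lemma \ref{desc} and (i), it is spanned by elements $e^{q-1}\psi^q$ with $(q,c)$ exempt and $\psi\in K(c)_{j'}$. The least such $q$ suffices, because $e^{qq'-1}\psi^{qq'}=e^{q-1}(e^{q'-1}\psi^{q'})^q$.

We have $\dim K(c)_{j'}=\dim B(c)_{j'}\le1$. This is clear if some $c_i=j'$. Otherwise $c$ has at most three nonzero entries. Then $\tau\ge j$ and Frobenius give $K(c)_{j'-1}=0$, so the dimension has its characteristic zero value $1$.

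Since $L^j\ne0$ in $B$, also $L^{j'}\ne0$ in $B(c)$. So for $\psi\ne0$, the element $L^je^{q-1}\psi^q$ is a nonzero multiple of $x^{qc}(eL)^{q-1}$. It remains to find a monomial of $(eL)^{q-1}$ that divides $x^b$.

By \eqref{low}, there is a functional $\varphi$ on $B(b)$ with $\Phi(y)=\varphi((\sum y_ix_i)^{q-1})\ne0$. Every exponent vector of $\Phi$ has a multinomial coefficient prime to $p$. As $|b|=2q-1$, Lemma \ref{inv} gives $\sum\partial_i\Phi^*=\pm\Phi$. So $\Phi$ has exponent vectors $\beta,\gamma$ with $\beta+\gamma=b-\one_i$ for some $i$. The coefficient of $x^{\beta+\gamma}$ in $(eL)^{q-1}$ then contains $z^\beta$ with a nonzero coefficient.
\end{proof}

\section{Uniform powers of linear forms and the sporadic cases}\label{unif}

Of the two members of family (D), one is uniform and the other almost uniform. As in \cite{MMN}, we use a Cremona transformation, here with a correction for $p$-th powers.

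\begin{proposition}\label{propD}
In family {\rm(D)}, $R/I$ has the WLP if and only if $p>j$.
\end{proposition}

\begin{proof}
Put $l=\lambda_1\in\{2,3\}$, so $j=2l$. If $a_1\le q\le j$, then $\sigma\le q$ by Lemma \ref{tools}(ii). This excludes all $p\le j$ except $p=3$ for $l=3$, where $\rho\ge4(3-1)>j$.

Let $p>j$. Collide $a_1$ with $a_2$, and $a_5$ with $a_6$. We obtain matrices \eqref{entries} in degree $j-h-h'<p$. The number of columns is $|h-h'|+2[2-h-h']_+$ for $l=2$, and $\max\{h-h',1+h'-h\}+2[3-h-h']_+$ for $l=3$. It is at most $j+1-h-h'$, so $\sigma>j$.

Use $\ell_1,\dots,\ell_4$ as coordinates, and let $\varphi$ be a functional on $T_0(a)_{j+1}$. Put $\Phi=\sum\varphi(\ell^\beta)X^\beta/\beta!$, where all $\beta_i\le l<p$. For $i=5,6$ we have $\partial_{\ell_i}^{a_i}\Phi=0$. So, after subtracting the $p$-th power of a linear form if $p=j+1$, the form $\Phi$ vanishes to order $j+2-a_i$ at the point $\ell_i$.

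The form $\Phi^*=(X_1\cdots X_4)^l\Phi(1/X)$ has degree $j-1$ and multiplicity $\ge l-1$ at the coordinate points. Restrict it to the line $X_i=w+y_i$ that passes through the transforms of $\ell_5$ at $w=\infty$ and of $\ell_6$ at $w=0$. Write the restriction as $\sum f_hw^h$, and put $\prod(w+y_i)^l=\sum g_hw^h$. Expanding at both points gives
\[
f_h=cg_{h+j+1}=c'g_h\qquad(h=l-1,l),
\]
where $c,c'$ are the values of $\Phi$ at the two points. The determinant $g_{l-1}g_{l+j+1}-g_lg_{l+j}$ is nonzero for general $y$, as one sees by putting $y_1=0$. So $c=c'=0$, and no $p$-th powers need to be subtracted.

Thus $\Phi^*$ has multiplicity $j-1$ at the transform of $\ell_6$, and it is a cone over a plane curve. For $l=2$ this is a cubic with a triple point through four more general points. For $l=3$ it is a quintic with a quadruple point and four general double points. By B\'ezout's theorem four lines split off, and no such curve exists. Hence $\rho\le j$.
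\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Propositions \ref{fam}, \ref{propA} and \ref{propD} with Theorems \ref{thm3}, \ref{thmC} and \ref{thmB}. Suppose $p\ge j+2$. Then $w_q(v)\ge j+2$, and $|\lambda|\le2j+1$ in families (A) and (B). In (B) every $q$ is ordinary and $b=\lambda$. In (C) we have $c=0$ in \eqref{table}, and $b=a^\circ$ in Theorem \ref{thmC}(ii). So all conditions hold. Finally, generic ranks in characteristic zero agree with those for large $p$.
\end{proof}

\begin{corollary}
Let $a_1=\dots=a_{r+1}=d\ge2$.
\begin{itemize}
\item[(i)] For $r=3$, the WLP holds if and only if for every $q$ the distance from $d$ to $3q\ZZ$ is $\le(3q+1)/4$ or $\ge(3q-1)/2$.
\item[(ii)] For $r\ge4$, the WLP holds if and only if $(r,d)\in\{(4,2),(5,2)\}$ and $p\ge3$, or $(r,d)\in\{(5,3),(7,2)\}$ and $p\ge5$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) For $d=2$ we are in family (A), and both sides say $p\ne2$. For $d\ge3$ write $d=qc+b$. By \eqref{table}, the conditions of Theorem \ref{thm3} become $4b\le3q+1$, $|2b-q|\le1$ and $4(q-b)\le3q+1$ for $c\equiv0,1,2\pmod3$, respectively.

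(ii) By Lemma \ref{tools}(iv), the WLP must hold in characteristic zero. By \cite[Theorem 1.1]{BL}, this happens only for the four listed pairs. The first two lie in family (C), with $j=2$, and satisfy Theorem \ref{thmC} exactly for $p\ge3$. The pair $(5,3)$ lies in (D). The pair $(7,2)$ lies in (B), with $j=3$, $\varepsilon=1$ and $w_p(0)=p$.
\end{proof}

\begin{remark}
Theorem \ref{main} decides whether the WLP holds. It does not compute the ranks of the multiplication maps when the WLP fails. That would require the Hilbert function of $n+2$ general powers in $n$ variables in characteristic $p$, which is not determined here.
\end{remark}

\end{document}
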